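# Stochastic domination for the range of graph-indexed random walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the range of a uniformly random height function on a connected graph is stochastically dominated by the range on any spanning tree. This holds both for homomorphisms into $\mathbb Z$ and for integer 1-Lipschitz functions. For Lipschitz functions it follows that the path has the stochastically largest range among all connected graphs of a given order. For homomorphisms that statement is the strong Benjamini–Häggström–Mossel conjecture. We prove it for all sufficiently large graphs, and for every graph at all thresholds $k\notin\{3,\dots,7\}$.

## 1. Introduction

Let $G=(V,E)$ be a finite connected graph on $N$ vertices. A *height function* is a map $f:V\to\mathbb Z$ with $f(u)-f(v)\in D$ for every edge $uv$. In the *standard model*, $D=\{-1,1\}$ and $G$ is bipartite. In the *lazy model*, $D=\{-1,0,1\}$. Let $\mathbb P_G$ be the uniform measure on height functions that vanish at a fixed vertex. For nonempty $S\subseteq V$ put
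$$R_S=\max_S f-\min_S f,\qquad R=R_V .$$
Let $P_N$ be the path on $N$ vertices.

Benjamini, Häggström and Mossel [1, Conjecture 2.10] conjectured that $\mathbb E_GR\le \mathbb E_{P_N}R$ in the standard model. Their *strong conjecture* is that
$$\mathbb P_G(R>k)\le \mathbb P_{P_N}(R>k)\qquad\text{for all }k\ge 0. \tag{$*$}$$
Loebl, Nešetřil and Reed [7] introduced the lazy model. Both conjectures are recorded for both models in [2].

**Previous results.** The expectation inequality was proved for trees by Wu, Xu and Zhu [8], for unicyclic graphs by Bok and Nešetřil [3], and for all graphs in both models by Zhu [9]. Berger, Ji and Metz [2] proved $(*)$ for trees in the lazy model. In the standard model they proved it for spiders, that is, trees with at most one vertex of degree above two. To my knowledge these were the best results on $(*)$, and the standard case was open even for trees.

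**New results.**

**Theorem 1.** *In either model, let $T$ be any spanning tree of $G$ and let $\emptyset\ne S\subseteq V$. Then $\mathbb P_G(R_S>k)\le\mathbb P_T(R_S>k)$ for all $k$.*

The case $|S|=2$ of the standard model is [1, Theorem 2.8].

**Theorem 2.** *In the lazy model, $(*)$ holds for every connected graph.*

**Theorem 3.** *In the standard model the following hold.*

*(a) The inequality in $(*)$ holds for every connected bipartite graph and every $k\notin\{3,4,5,6,7\}$.*

*(b) There is an absolute constant $N_0$ such that $(*)$ holds, for all $k$, for every connected bipartite graph with $N\ge N_0$.*

*(c) For every connected bipartite graph and every nondecreasing concave $\varphi$, we have $\mathbb E_G\varphi(R)\le\mathbb E_{P_N}\varphi(R)$.*

Theorems 2 and 3(c) contain the two expectation inequalities of [9], whose results are not used here.

Theorem 3 falls short of the full standard conjecture. By Theorem 1, what remains is a statement about finitely many trees at the five thresholds $3\le k\le7$, and I do not prove it. The constant $N_0$ is effective, but too large for an exhaustive search.

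Cluster reflection, used in Section 2, is a standard tool (see [4], and also [9]). The idea of proving monotonicity in $k$ term by term comes from [2]. The tree operations in Section 3 are the KC-transformation and a variant of the LS-switch of Csikvári and Lin [5, 6].

## 2. Reduction to spanning trees

Call the vertices of $S$ *marked*. Let $\mu$ be the measure on all height functions, not pinned, that gives each one mass equal to the reciprocal of the number of pinned ones. Put $I_k=\{f(S)\subseteq[0,k]\}$. If $S\neq\emptyset$, a pinned function has $(k+1-R_S)_+$ translates in $I_k$. Hence
$$F_k:=\mu(I_k)=\mathbb E(k+1-R_S)_+,\qquad \mathbb P(R_S\le k)=F_k-F_{k-1},\tag{1}$$
with $F_{-1}=0$.

Call a sequence $(a_k)_{k\ge0}$ *rising from $j$* if it is nonnegative and nondecreasing for $k\ge j$. This property is preserved by sums and products. If each $a^{(i)}$ is rising from $j_i$, then $\sum_{i:\,j_i\le k}a^{(i)}_k$ is rising from $0$. By (1), one range is stochastically dominated by a second exactly when $F_k^{\rm first}-F_k^{\rm second}$ is rising from $0$.

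**Lemma 4.** *Let $v$ be a vertex. Let $c\in\mathbb Z$, or $c\in\frac12\mathbb Z$ in the lazy model. Let $B$ be an event of finite measure determined by the function $|f-c|$. Then*
$$a_k=\mu(I_k\cap B,\ f(v)>c)-\mu(I_k\cap B,\ f(v)<c)$$
*is rising from $2c$.*

*Proof.* Call an edge $uw$ *rigid* if $|f(u)-c|+|f(w)-c|>1$. The ends of a rigid edge lie strictly on the same side of $c$. On any other edge, either one end has height $c$ or both ends have heights in $\{c\pm\frac12\}$, so reflecting one end about $c$ keeps the edge legal.

Replace $f$ by $2c-f$ on the rigid component of $v$. This preserves $|f-c|$, so it is an involution on height functions that preserves $B$.

Suppose $f(v)<c\le k/2$. Only heights below $c$ are changed, and those in $[0,c)$ move into $(c,k]$. So the involution maps $I_k\cap\{f(v)<c\}$ into $I_k$, which gives $a_k\ge0$. A vertex at height $k$ is not moved, so the same holds with $I_k\setminus I_{k-1}$ in place of $I_k$. This gives $a_k\ge a_{k-1}$. ∎

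For a rooted tree $U$ with marked vertices, let $U^{[k]}(x)$ be the probability that all marked vertices have heights in $[0,k]$, given that the root has height $x$. We call $k$ the *level*. This function is *symmetric*: $U^{[k]}(x)=U^{[k]}(k-x)$. Let $x<y$, with $x\equiv y \pmod 2$ in the standard model. Lemma 4, with $c=(x+y)/2$ and $B$ the event that the root has height $x$ or $y$, shows that
$$U^{[k]}(y)-U^{[k]}(x)\ \text{ is rising from } x+y.\tag{2}$$

**Lemma 5.** *Let $H$ be a connected marked graph with an edge $pv$, and let $U$ be a rooted marked tree. Form $H_1$ by identifying the root of $U$ with $v$. Form $H_2$ by joining the root of $U$ to $p$ by a new edge. Keep all marks. Then the range of the marked set in $H_1$ is stochastically dominated by that in $H_2$.*

*Proof.* If $H$ has no marks, the two laws agree. Otherwise let $Z(x,y)=\mu(I_k,\ f(p)=x,\ f(v)=y)$, computed in $H$, and write $U=U^{[k]}$. The increments on the attached part are independent of those on $H$. Therefore
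$$\begin{aligned}F_k(H_1)-F_k(H_2)&=\sum_{x,y}Z(x,y)\Big(U(y)-\frac1{|D|}\sum_{y'\in x+D}U(y')\Big)\\&=\frac1{|D|}\sum_x\ \sum_{\substack{y<y'\\ y,y'\in x+D}}\big(Z(x,y')-Z(x,y)\big)\big(U(y')-U(y)\big).\end{aligned}$$
Put
$$\begin{aligned}d(x)&=Z(x,x+1)-Z(x,x-1),\\ h(x)&=Z(x,x+1)+Z(x+1,x+1)-Z(x,x)-Z(x+1,x).\end{aligned}$$
By Lemma 4 with $c=x$ and $B=\{f(p)=x\}$, the quantity $d(x)$ is rising from $2x$. In the lazy model, taking $c=x+\frac12$ and $B=\{f(p),f(v)\in\{x,x+1\}\}$ shows that $h(x)$ is rising from $2x+1$.

Now fold the sum using the symmetry $f\mapsto k-f$. In the standard model it becomes
$$\sum_{x:\ 2x\le k}d(x)\big(U(x+1)-U(x-1)\big).$$
In the lazy model, collecting the coefficient of $U(x+1)-U(x)$ gives
$$\frac23\sum_{x:\ 2x+2\le k}\big(d(x)+d(x+1)+h(x)\big)\big(U(x+1)-U(x)\big).$$
By (2), both sums are rising from $0$. ∎

**Proof of Theorem 1.** Root $T$ at $v_1$, and order the vertices $v_1,\dots,v_N$ so that parents precede children. Form $G_j$ from $G$ by adding new vertices $v'_{j+1},\dots,v'_N$. If $v_i$ is the parent of $v_l$ and $l>j$, join $v'_l$ to $v_i$ when $i\le j$, and to $v_i'$ when $i>j$. For $v_i\in S$, mark $v_i$ if $i\le j$, and mark $v_i'$ otherwise.

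Then $G_N=G$. In $G_1$ the marked vertices lie in a copy of $T$ that meets $G$ only in $v_1$, so their range has the law of $R_S$ under $\mathbb P_T$.

The step from $G_j$ to $G_{j-1}$ is an instance of Lemma 5. Take $v=v_j$ and let $p$ be its parent. Let $U$ consist of $v_j$ and its primed descendants, and let $H$ be $G_j$ without those descendants and with $v_j$ unmarked. ∎

## 3. Switching on trees

From now on all graphs are trees and all vertices are marked. At level $j$, identify a rooted tree $U$ with the function $U^{[j]}$ on $\{0,\dots,j\}$. Then $F_j(U)=\sum_xU(x)$.

Let $A$ be the symmetric matrix $A(x,y)=\mathbf 1\{y-x\in D\}/|D|$ on this set. Gluing trees at their roots multiplies their functions. Adding a new root adjacent to the old one applies $A$. So the path with $\ell$ edges, rooted at an end, is
$$u_\ell=A^\ell 1 .$$
Each entry $A^\ell(x,y)$ is nondecreasing in the level.

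Let $W,X,g$ be symmetric functions at level $j$ with $g>0$, and put $\hat X=X/g$. The *switching identity* is
$$\sum W X\,(A^\ell g)-\sum W g\,(A^\ell X)=2\sum_{\substack{x<y\\x+y<j}}A^\ell(x,y)\,g(x)g(y)\big(W(y)-W(x)\big)\big(\hat X(y)-\hat X(x)\big).\tag{3}$$
Indeed, the left side is $\sum_{x,y}A^\ell(x,y)g(x)g(y)W(x)(\hat X(x)-\hat X(y))$. Pair $(x,y)$ with $(y,x)$, and then reflect about $j/2$.

A *leg* is a path from a leaf to a vertex of degree at least three, with all inner vertices of degree two. Every tree other than a path has a leg. If its length is $\ell$, the tree can be written as $WXu_\ell$, where $W$ and $X$ each have at least one edge. *Straightening the leg* replaces this tree by $W\cdot A^\ell X$, which has the same order and one leaf fewer. By (1), (2) and (3) with $g=1$, we obtain:

**Lemma 6.** *Straightening a leg does not increase $\mathbb P(R\le k)$, provided the model is lazy or $\ell$ is even.*

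**Proof of Theorem 2.** Pass to a spanning tree by Theorem 1. Then straighten legs until a path is reached, as in [2]. ∎

## 4. Trees in the standard model, $k\ge8$

For the rest of the paper the model is standard, and $n$ counts edges.

Straightening an odd leg can increase $\mathbb P(R\le k)$; this parity obstruction is discussed in [2]. We avoid it by comparing *rooted* trees with a slightly longer path. Put
$$L=u_1,\qquad v_n=\tfrac37u_n+\tfrac47u_{n+1}=A^nv_0,\qquad z_n=u_n(0).$$
At the two endpoints, $L=\frac12$ and $v_0=\frac57$. Both functions equal $1$ elsewhere. At each level $u_{n+1}\le u_n$, and
$$z_{n+1}=\tfrac12u_n(1),\qquad z_{n+2}=\tfrac14\big(u_n(0)+u_n(2)\big).$$

Fix $k\ge8$, and let $e=2m\ge8$ be the even member of $\{k-1,k\}$.

### 4.1 The even level

In this subsection all functions are symmetric functions at level $e$. Put
$$\theta=\frac{\pi}{e+2},\qquad c=\cos\theta,\qquad \phi(x)=\sin((x+1)\theta).$$
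Then $A\phi=c\phi$ and $c^2>\frac9{10}$. Also $\phi(2)/\phi(0)=4c^2-1>\frac{13}5$.

Call $h$ *centred* if $h(x)\le h(x+2)$ whenever $x+2\le m$. By (2), rooted trees are centred. Call $w$ *steep* if $w\ge0$ and $w/\phi$ is centred. A steep function is centred. Its product with a nonnegative centred function is steep, and so is its restriction to the even sites or to the odd sites.

If $w/\phi$ is centred, then so is $Aw/\phi$, since its value at $x$ is $c$ times a weighted average of $w/\phi$ over the neighbours of $x$. Thus $A$ preserves steepness. Starting from $w=-1$, we also see that $-u_n/\phi$ is centred. So $u_n(2)\le(4c^2-1)u_n(0)$, that is,
$$z_{n+2}\le c^2z_n.\tag{4}$$

Write $X\ge_sY$ if $\sum wX\ge\sum wY$ for every steep $w$. This relation is preserved by $A$ and by multiplication by nonnegative centred functions. It can be checked on the even sites and on the odd sites separately.

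For $j\ge1$ we have $u_j(2)-2u_j(0)=\frac12(u_{j-1}(3)-u_{j-1}(1))\ge0$, so $u_j/L$ is centred. Identity (3), with $g=1$ and with $g=L$, now gives
$$u_\ell X\ge_sA^\ell X\quad(\ell\text{ even},\ X\text{ centred}),\qquad u_iu_j\ge_sLu_{i+j-1}\quad(i,j\text{ odd}).\tag{5}$$

**Lemma 7.** *Every rooted tree $U$ with $n$ edges satisfies $U\ge_sv_n$.*

*Proof.* A walk from $x$ can first leave $[0,e]$ at step $n+1$ only if $x+n$ is even. So, with $M=\frac37+\frac47A^2$ and $n\geq 1$,
$$v_n(x)=u_n(x)\ \text{ if }x+n\text{ is odd},\qquad v_n(x)=Mu_{n-1}(x)\ \text{ if }x+n\text{ is even}.\tag{6}$$

*Step 1.* We claim three inequalities:

- (A) On even sites, $Lu_j\ge_sMu_j$ for odd $j\ge1$.
- (B) On even sites, $L\cdot Mu_j\ge_su_{j+2}$ for odd $j\ge3$.
- (C) On odd sites, $v_1\cdot Mu_j\ge_su_{j+2}$ for even $j\ge4$.

On odd sites, $v_1=\frac67$ at $1$ and $e-1$, and $v_1=1$ elsewhere. The three differences are
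$$\tfrac47(u_j-u_{j+2})-(1-L)u_j,\qquad \tfrac37(u_j-u_{j+2})-(1-L)Mu_j,\qquad\tfrac37(u_j-u_{j+2})-(1-v_1)Mu_j .$$
Each is nonnegative except possibly at the two extreme sites of its parity class. A steep $w$ attains its minimum of $w/\phi$ on that class at those sites. So it suffices to test against $\phi$.

The sum of $\phi$ is $1/\sin\theta$ over even sites and $c/\sin\theta$ over odd sites. In each case, therefore, the sum of $\phi\,(u_j-u_{j+2})$ over the class is $c^{j+1}\sin\theta$. Since $\phi(1)=2c\sin\theta$, the three conditions become
$$4c^{j+1}\ge7z_j,\qquad 3c^{j+1}\ge3z_j+4z_{j+2},\qquad 3c^{j}\ge\tfrac87(3z_{j+1}+4z_{j+3}).$$
By (4), only the smallest $j$ needs checking. We have $z_1=\frac12$, $z_3=\frac38$, $z_5=\frac5{16}$ and $z_7=\frac{35}{128}$. The conditions then read $4c^2\ge\frac72$, $3c^4\ge\frac{19}8$ and $3c^4\ge\frac{65}{28}$. All follow from $c^2>\frac9{10}$.

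*Step 2.* We claim that
$$Lv_b\ge_sv_{b+1},\qquad v_av_b\ge_sv_{a+b}\qquad(a,b\ge3).\tag{7}$$
On even sites $L=v_1$, so we treat both claims together by allowing $a=1$. Put $n=a+b$ and use (5) and (6).

- If $a,b$ are odd, then $v_av_b\ge_sLu_{n-1}\ge_sMu_{n-1}=v_n$ by (A).
- If exactly one is odd, then $n\ge5$ and $v_av_b\ge_sL\cdot Mu_{n-2}\ge_su_n=v_n$ by (B).
- If both are even, then $v_av_b\ge_sL\cdot M^2u_{n-3}\ge_sMu_{n-1}=v_n$, by (B) for $j=n-3$ and $j=n-1$.

On odd sites, $Lv_b=v_b\ge v_{b+1}$. If $a$ is even, then $v_av_b=u_av_b\ge_sv_n$ by (5), and likewise if $b$ is even.

Finally, let $a,b\ge3$ be odd. With the centred function $h=v_{b-2}$,
$$v_b(3)\ge\tfrac14\big(h(1)+3h(3)\big)\ge\tfrac13\big(2h(1)+h(3)\big)=\tfrac43v_b(1).$$
So $v_b/v_1$ is centred on odd sites. Identity (3) with $g=v_1$ and $\ell=a-1$, followed by (C), gives $v_av_b\ge_sv_1\cdot Mu_{n-2}\ge_su_n=v_n$ on odd sites.

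*Step 3.* We induct on $n$. The case $n=0$ is clear. If the root has degree one, apply $A$ to the induction hypothesis. If a branch at the root has exactly two edges, then $U=u_2X\ge_sA^2X\ge_sv_n$.

The stars $L^2$ and $L^3$ equal $1$ on odd sites. On even sites, $L^2$ is covered by (A). There $L^3-v_3$ equals $-\frac14$ at $0$ and $e$, equals $\frac18$ at $2$ and $e-2$, and vanishes elsewhere. This suffices, because $w(2)\ge2w(0)$.

In every other case $U=U_1U_2$, where $U_2$ has at least three edges, and $U_1$ either equals $L$ or has at least three edges. Use induction and (7). ∎

### 4.2 Two levels at once

A *pair* $X$ consists of symmetric functions $X^{[k-1]}$ and $X^{[k]}$. Products and $A$ act at each level. Put
$$\langle X\rangle=\sum X^{[k]}-\sum X^{[k-1]},\qquad X'=X^{[k]}-X^{[k-1]},$$
where $X^{[k-1]}(k)=0$. Then $\langle X\cdot AY\rangle=\langle Y\cdot AX\rangle$. By (1), $\langle U\rangle=\mathbb P_U(R\le k)$ for a tree $U$.

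For $0\le r\le\rho:=\lfloor (k-1)/2\rfloor$, let $\Phi_r$ be the pair that at level $j$ is the indicator of $[r,j-r]$. Thus $\Phi_0=1$.

For steep $w$, let $[w]$ be the pair that vanishes at the odd level, and at level $e$ equals $w$ if $e=k$ and $-w$ if $e=k-1$. In both cases $\langle[w]X\rangle=\sum wX^{[e]}$.

Let $\mathcal K$ be the convex cone generated by all the $\Phi_r$ and all the $[w]$. If $W\in\mathcal K$, then $W'$ agrees on $[0,m]$ with a steep function, because $\Phi_r'$ vanishes there.

**Lemma 8.** *The cone $\mathcal K$ is closed under $A$ and under multiplication by rooted trees, and it contains every rooted tree. For $W\in\mathcal K$, we have $\langle Wu_n\rangle\ge\langle Wv_n\rangle$.*

*Proof.* Let $\delta_m$ be the indicator of $m$, which is steep. Direct calculation gives $A[w]=[Aw]$ and
$$A\Phi_0=\tfrac12(\Phi_0+\Phi_1),\qquad A\Phi_r=\tfrac12(\Phi_{r-1}+\Phi_{r+1})\ \ (0<r<\rho),\qquad A\Phi_\rho=\tfrac12(\Phi_{\rho-1}+[\delta_m]).$$
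So $A\mathcal K\subseteq\mathcal K$.

Next, $\Phi_r\Phi_s=\Phi_{\max(r,s)}$. Also $[w]X=[wX^{[e]}]\in\mathcal K$ when $X$ is a tree or some $\Phi_r$. Hence $\mathcal KU\subseteq\mathcal K$ for every tree $U\in\mathcal K$, and by induction all trees lie in $\mathcal K$.

Finally, $\langle Wu_n\rangle-\langle Wu_{n+1}\rangle=\langle(1-L)A^nW\rangle=(A^nW)'(0)\ge0$. ∎

For numbers depending on the level, write $\xi\succcurlyeq\eta$ if $(\xi-\eta)^{[k]}\ge(\xi-\eta)^{[k-1]}\ge0$. Berger, Ji and Metz [2, Section 3] proved that for paths, (2) holds with no parity restriction:
$$u_n(y)\succcurlyeq u_n(x)\qquad(0\le x<y,\ x+y\le k-1).\tag{8}$$
For $n\ge1$, apply this to $u_{n-1}(3)-u_{n-1}(1)$. It gives
$$u_n(2)\succcurlyeq2z_n,\qquad z_{n+2}\succcurlyeq\tfrac34z_n\succcurlyeq0.\tag{9}$$

**Lemma 9.** *Let $r,a,b\ge1$.*

1. $\langle\Phi_rv_av_b\rangle\ge\langle\Phi_rv_{a+b}\rangle$.
2. *If $a$ and $b$ are odd, then* $\langle\Phi_ru_au_b\rangle\ge\langle\Phi_ru_{a+b-1}\rangle$.
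3. *If $a=1$ or $b\ge2$, then* $\langle\Phi_1u_av_b\rangle\ge\langle\Phi_1u_{a+b}\rangle$.

*Proof.* For parts 1 and 2, apply (3) with $W=\Phi_r$ at both levels and subtract term by term. At level $j$, the factor $\Phi_r(y)-\Phi_r(x)$ in (3) is $\mathbf 1\{x<r\le y\le j-r\}$, which is nondecreasing in $j$. Terms with $x+y=k-1$ occur only at level $k$. In the other terms, $g(x)g(y)$ is the same at both levels for our choices of $g$.

**Part 1.** Take $g=v_0$, $X=v_b$ and $\ell=a$, and note that $\Phi_rv_0=\Phi_r$. By (9),
$$\hat X(1)-\hat X(0)=v_b(1)-\tfrac75v_b(0)=\tfrac87z_{b+2}+\tfrac2{35}z_{b+1}-\tfrac35z_b\succcurlyeq0 .$$
Together with (8), this gives $\hat X(y)\succcurlyeq\hat X(x)$ when $x<y$ and $x+y\le k-2$. It also gives $\hat X(y)\ge\hat X(x)$ at level $k$ when $x<y$ and $x+y=k-1$. So every term contributes a nonnegative amount.

**Part 2.** Take $g=L$, $X=u_b$ and $\ell=a-1$. Only terms with $x\equiv y\pmod2$ occur. By (8) and (9), each contributes a nonnegative amount, except possibly $(0,k-2)$ when $k$ is even and $(0,k-1)$ when $k$ is odd.

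Let $k$ be even. Then $\hat X(k-2)-\hat X(0)$ equals $u_b(2)-2z_b\ge0$ at level $k$, and equals $2z_{b+1}-2z_b\le0$ at level $k-1$. So this contribution is also nonnegative.

Let $k\ge9$ be odd. The exceptional term vanishes unless $r=1$, so assume $r=1$. Work at level $k$, and put $s_0=u_b(0)$ and $s_i=u_b(i)-u_b(i-1)$. The exceptional term is
$$-A^\ell(0,k-1)(s_0-s_1).$$
By symmetry and (9), the term $(0,k-3)$ contributes at least
$$A^\ell(0,k-3)\Big[\big(u_b(3)-2z_b\big)^{[k]}-\big(u_b(2)-2z_b\big)^{[k-1]}\Big]\ge A^\ell(0,k-3)\,s_3 .$$
Reflecting a walk after its last visit to $k-2$ shows that $A^\ell(0,k-3)\ge A^\ell(0,k-1)$. Also $s_3,s_5\ge0$, by (8) and symmetry. So it suffices to show that $\sigma_b:=s_1+s_3-s_0\ge0$ for odd $b$.

We have $\sigma_1=0$, and $u_{b+2}=A^2u_b$ gives
$$4\sigma_{b+2}=\sigma_b+(s_1-s_2)+2s_3+s_5 .$$
Since $s_1-s_2=2(u_b(1)-u_{b+1}(1))\ge0$, the claim follows by induction.

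**Part 3.** For any pair, $\langle\Phi_1X\rangle=\langle X\rangle-2X'(0)$. Also $\langle u_av_b\rangle=\langle u_{a+b}\rangle-\frac47z'_{a+b}$. Hence
$$\langle\Phi_1u_av_b\rangle-\langle\Phi_1u_{a+b}\rangle=\tfrac{10}7(A^bY)'(0),\qquad Y=u_a-\tfrac75z_av_0 .$$
At each level $Y$ vanishes at the endpoints. It is nonnegative elsewhere, by (8) and because $u_a(1)=2z_{a+1}\ge2z_{a+2}\ge\frac32z_a$. Therefore, with $A$ on the right taken at level $k$,
$$(A^bY)'(0)\ge\sum_yA^b(0,y)Y'(y).\tag{10}$$

Put $w=u_a'$. Then $Y'(y)=w(y)-\frac75w(0)$ for $1\le y\le k-2$, and $Y'\ge0$ at the other sites. By (8), $w(1)\ge w(0)\ge0$, and $w(y)\ge w(2)$ for $2\le y\le k-3$. Also $w(k-2)=u_a^{[k]}(2)-u_a^{[k-1]}(1)\ge w(2)$. Since $u_a\in\mathcal K$, we have $w(2)\ge\frac{13}5w(0)$.

Thus $Y'(1)\ge-\frac25w(0)$ and $Y'(3)\ge\frac65w(0)$, and $Y'\ge0$ elsewhere. If $a=1$, then $w(0)=0$. If $b\ge2$, then $A^b(0,1)\le2A^b(0,3)$, because $A^2(x,1)\le2A^2(x,3)$ for every $x$. In both cases the right side of (10) is nonnegative. ∎

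### 4.3 The induction

**Proposition 10.** *Let $k\ge8$. For every $n$:*

- $(\mathrm X_n)$ *every tree $T$ with $n$ edges satisfies $\langle T\rangle\ge\langle u_n\rangle$;*
- $(\mathrm R_n)$ *every rooted tree $U$ with $n$ edges satisfies $\langle WU\rangle\ge\langle Wv_n\rangle$ for all $W\in\mathcal K$.*

*Proof.* Both statements hold for $n=0$, using Lemma 8. Assume them for all smaller values of $n$.

**Proof of $(\mathrm X_n)$.** We use a secondary induction on the number of leaves. If $T$ is not a path, some vertex of degree at least three carries two legs. So $T=u_au_bU$, where $U$ has $t\ge1$ edges. If $a$ or $b$ is even, apply Lemma 6.

Otherwise put $d=a+b-1$. We claim that
$$\langle Wu_au_b\rangle\ge\langle WLu_d\rangle\qquad(W\in\mathcal K).$$
For $W=\Phi_0$, both sides equal $\langle u_{a+b}\rangle$. For $W=\Phi_r$ with $r\ge1$, this is Lemma 9(2). For $W=[w]$, it is (5). Taking $W=U$ gives $\langle T\rangle\ge\langle Lu_dU\rangle$.

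If $t=1$, then $U=u_1$, and we exchange the roles of $U$ and $u_d$. So we may assume that $d=1$ or $t\ge2$. Now use $L=\frac12(\Phi_0+\Phi_1)$, then $(\mathrm X_{n-1})$ and $(\mathrm R_t)$, and then Lemma 9(3):
$$\begin{aligned}\langle Lu_dU\rangle&=\tfrac12\langle u_dU\rangle+\tfrac12\langle\Phi_1u_dU\rangle\\&\ge\tfrac12\langle u_{n-1}\rangle+\tfrac12\langle\Phi_1u_dv_t\rangle\\&\ge\tfrac12\langle u_{n-1}\rangle+\tfrac12\langle\Phi_1u_{n-1}\rangle=\langle Lu_{n-1}\rangle=\langle u_n\rangle .\end{aligned}$$

**Proof of $(\mathrm R_n)$.** It suffices to treat the generators of $\mathcal K$. For $[w]$, use Lemma 7. For $\Phi_0$, use $(\mathrm X_n)$ and Lemma 8.

Let $W=\Phi_r$ with $r\ge1$. If $U=AU_1$, apply $(\mathrm R_{n-1})$ with $A\Phi_r\in\mathcal K$. Otherwise $U=U_1U_2$, where the factors have $a,b\ge1$ edges. Both $\Phi_rU_2$ and $\Phi_rv_a$ lie in $\mathcal K$. By $(\mathrm R_a)$, $(\mathrm R_b)$ and Lemma 9(1),
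$$\langle\Phi_rU_1U_2\rangle\ge\langle\Phi_rv_aU_2\rangle\ge\langle\Phi_rv_av_b\rangle\ge\langle\Phi_rv_n\rangle .\qquad∎$$

**Proof of Theorem 3(a).** By Theorem 1, we may assume that $G$ is a tree. For $k\ge8$, use $(\mathrm X_{N-1})$. The cases $k=0$ and $N=1$ are trivial. Otherwise, if the colour classes have sizes $a$ and $b$, then
$$\mathbb P(R\le1)=2^{2-N},\qquad \mathbb P(R\le2)=(2^a+2^b-2)\,2^{1-N}.$$
The second expression is smallest when $|a-b|\le1$, as it is for the path. ∎

## 5. The remaining statements

By Theorem 1, it again suffices to consider a tree $T$ with $n\ge1$ edges. Let $P$ be the path with $n$ edges.

**Proof of Theorem 3(c).** On a finite set of nonnegative integers, a nondecreasing concave function of $R$ is a constant minus a nonnegative combination of the functions $(k+1-R)_+$. So we must show that $F_k(T)\ge F_k(P)$ for all $k$. This is a theorem of Csikvári and Lin [6]. We give a short proof, because we need its steps below. The case $k=0$ is trivial.

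*Odd $k$.* Let $x<y$ and $x+y\le k$. One of $y$ and $k-y$ has the parity of $x$. So (2) and symmetry give $U(x)\le U(y)$ at level $k$, for every rooted tree $U$. By (3), straightening any leg does not increase $F_k$.

*Even $k$.* For a colour class $C$, let $F^C$ be the contribution to $F_k$ of the functions that are odd on $C$. Two operations are available:

- Adding or deleting a leaf outside $C$ does not change $F^C$, since its neighbour has height in $[1,k-1]$.
- Straightening an even leg does not increase $F^C$, by (3) restricted to one parity class.

Given an odd leg, extend it by one edge if its end lies in $C$, and delete its end otherwise. The leg becomes even or disappears. Repeating these operations, we reach a path without changing $|C|$. Hence
$$F^C(T)\ge\psi(|C|),\qquad \psi(j)=\sum_{x,y\text{ odd}}A^{2j-2}(x,y),$$
with equality for paths. By the spectral theorem, $\psi$ is convex. The colour classes of $P$ are balanced, so summing over the two classes gives $F_k(T)\ge F_k(P)$. ∎

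**Proof of Theorem 3(b).** By part (a), we may fix $k\in\{3,\dots,7\}$. Let $T\neq P$ have $s$ leaves. Put $\lambda_j=\cos\frac\pi{j+2}$ and $\lambda=\lambda_k$.

*Case 1: $s\ge208$.* We use the entropy method of [5]. At level $k$, let $\phi(x)=\sin\frac{(x+1)\pi}{k+2}$. The Markov chain with transition probabilities $A(x,y)\phi(y)/(\lambda\phi(x))$ has stationary law $\frac2{k+2}\phi^2$ and entropy $\log(2\lambda)$ per step.

Run the stationary chain along $T$ with its leaves removed. Then give each leaf a uniformly random legal height in $[0,k]$. The resulting random homomorphism has entropy at least
$$(n-s)\log(2\lambda)+s\Big(1-\frac{4\phi(0)^2}{k+2}\Big)\log2 .$$
There are $2^nF_k(T)$ homomorphisms with values in $[0,k]$. Hence
$$F_k(T)\ge\lambda^n\exp(\eta s),\qquad\eta=-\log\lambda-\frac{4\log2}{k+2}\sin^2\frac\pi{k+2}.$$
For $k=3,\dots,7$, the values of $\eta$ exceed $0.020,\ 0.028,\ 0.029,\ 0.028,\ 0.026$ respectively. So $\exp(\eta s)\ge64\ge(k+1)^2$. By (1), and since $A$ has norm $\lambda$,
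$$\mathbb P_T(R\le k)\ge\frac{F_k(T)}{k+1}\ge(k+1)\lambda^n\ge F_k(P)\ge\mathbb P_P(R\le k).$$

*Case 2: $s<208$.* At a level $j\in\{2,\dots,7\}$, the sine eigenfunction takes values in $[\frac13,1]$. So $\frac13\lambda_j^\ell\le u_\ell\le3\lambda_j^\ell$. A rooted subtree $U$ of $T$ with $t$ edges is built by attaching at most $s$ paths in succession. Therefore
$$3^{-s}\lambda_j^t\le U^{[j]}(x)\le3^s\lambda_j^t\qquad(0\le x\le j).\tag{11}$$

We claim that, for an absolute constant $\varepsilon>0$,
$$F_k(T)\ge F_k(P)+\varepsilon\lambda^n.\tag{12}$$
Choose a leg and write $T=WXu_\ell$. Run the proof of part (c), treating this leg first. If $k$ is even, take $C$ to be the colour class not containing the root. The root then has even height, and an odd leg ends in $C$, so it is extended to even length. Let $\ell$ denote the resulting length.

Choose $y\in\{1,2\}$ with $y\equiv\ell\pmod2$. By (3), the first straightening lowers $F_k$ (or $F^C$, if $k$ is even) by at least
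$$2A^\ell(0,y)\big(W(y)-W(0)\big)\big(X(y)-X(0)\big).$$
By the Perron–Frobenius theorem, $A^\ell(0,y)/\lambda^\ell$ is bounded below by a positive constant.

Write $W=W_1\cdot AW_2$, with rooted trees $W_1,W_2$. For even $k$ we have $y=2$ and $AW_2(2)-AW_2(0)=\frac12W_2(3)$. For odd $k$,
$$AW_2(y)-AW_2(0)\ge AW_2(1)-AW_2(0)\ge\tfrac12W_2(0).$$
In both cases $W(y)-W(0)\ge\frac12W_1(0)\min W_2$. The same argument applies to $X$, and (11) now gives (12).

Finally, by (1), (11) and (12),
$$\mathbb P_T(R\le k)-\mathbb P_P(R\le k)\ge\varepsilon\lambda_k^n-F_{k-1}(T)\ge\varepsilon\lambda_k^n-7\cdot3^{208}\lambda_{k-1}^n .$$
Since $\lambda_{k-1}<\lambda_k$, this is positive once $n$ exceeds an absolute constant. ∎
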